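\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\M{\mathcal{M}}
\newcommand\PP{\mathcal{P}}
\newcommand\Db{\mathrm{D}^{b}}
\newcommand\op{\mathrm{op}}
\newcommand\Lten{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\map}{map}

\begin{document}

\begin{abstract}
We prove that for a finitely generated right noetherian PI algebra over a perfect field, the bounded derived category of finitely generated modules is a dg category of finite type. In particular it is smooth and has a strong generator, which answers a question of Elagin, Lunts and Schn\"urer for this class of algebras. Such an algebra can have trivial centre and need not be left noetherian, so we work without a dualising complex for it. Smoothness comes from a d\'evissage of bimodules through trace rings, and finite type from studying families of modules over associative dg algebras.
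\end{abstract}

\title{Derived categories of noetherian PI algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The bounded derived category of coherent sheaves on a singular variety is much better behaved than the variety itself. Over a perfect field it has a strong generator \cite{Rou}, and its dg enhancement is smooth \cite{Lun}, meaning that the diagonal bimodule is perfect. In characteristic $0$, Efimov \cite{Efi} proved Kontsevich's conjecture that it is even of finite type in the sense of \cite{TV}, so that up to homotopy and retracts it has a presentation by finitely many cells. Each of these three properties implies the one before it.

Elagin, Lunts and Schn\"urer \cite[\S 1]{ELS} asked whether smoothness persists for the bounded derived category $\Db(A)$ of finitely generated modules over a non-commutative noetherian algebra $A$. They proved that it does over a perfect field when $A$ is a finite module over its centre and the centre is finitely generated. Here we treat algebras satisfying a polynomial identity (PI), and obtain the strongest of the three properties: \emph{if $A$ is a finitely generated right noetherian PI algebra over a perfect field, then $\Db(A)$ is of finite type.} Typical examples are the truncated skew polynomial rings $R[t;\sigma]/(t^n)$, for $\sigma$ any endomorphism of a finitely generated commutative algebra $R$.

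The argument of \cite{ELS} has two inputs which are missing in this setting. It finds generators by stratifying the spectrum of the centre, which for us can be a point while $A$ is infinite-dimensional. It then describes the diagonal by a duality between finitely generated left and right modules, whereas our finitely generated left modules need not form an abelian category. We replace the diagonal with the kernels attached to arbitrary bimodules which are finitely generated on the right. These can be broken up one side at a time, until they come from a pair of unrelated algebras, each finite over its own centre. Finite type is then a property of moduli of modules with coefficients in associative dg algebras, and can be tested on one generator at a time. No resolution of singularities is involved.

There are three sections.

In \S\ref{dgsn}, we characterise finite type among smooth dg categories by a condition on individual objects (Proposition \ref{criterion}), show that it is preserved by gluing and by quotients, and compare our approach with earlier work.

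In \S\ref{smoothsn}, we study the kernels attached to bimodules. Proposition \ref{kernelprop} shows that they are perfect, and smoothness and strong generation follow in Corollary \ref{smoothcor}.

In \S\ref{ftsn}, we use conductor ideals to assemble $\Db(A)$ from derived categories of quotients and trace rings of $A$. This leads to the main result, Theorem \ref{mainthm}. Corollary \ref{finalcor} gives consequences for singularity categories, for moduli stacks and for algebras of finite global dimension.

\subsubsection*{Notation}

We fix a perfect field $k$. Algebras, dg categories and unadorned tensor products are over $k$, and dg algebras are associative and unbounded. Modules are right modules unless stated otherwise.

An algebra is \emph{affine} if it is finitely generated, and \emph{module-finite} if it is a finitely generated module over an affine central subalgebra. A homomorphism $A\to A'$ is \emph{finite} if $A'$ is finitely generated as a right $A$-module. An $A$--$B$-bimodule is \emph{finite} if it is finitely generated as a right $B$-module; no condition is imposed on the left.

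For $A$ right noetherian, $\D(A)$ is the dg category of bounded above complexes of finitely generated projective $A$-modules with bounded cohomology, so $H^0\D(A)=\Db(A)$. Between complexes, $\Hom$ denotes the $\Hom$ complex. We write $\map$ for derived mapping spaces, and $\langle G\rangle_d$ for the objects obtained from $G$ using shifts, finite sums, direct summands and at most $d-1$ cones.

\tableofcontents

\section{Finiteness conditions for dg categories}\label{dgsn}

\subsection{Kernels and smoothness}

The dg categories $\C,\C',\ldots$ in this section are essentially small and pre-triangulated, with idempotent-complete homotopy categories. We work up to quasi-equivalence, so do not distinguish dg functors from quasi-functors. A \emph{generator} of $\C$ is an object $G$ generating $H^0\C$ as a thick subcategory. It is \emph{strong} if $H^0\C=\langle G\rangle_d$ for some $d$.

A module over a dg category is a contravariant dg functor to complexes. It is \emph{perfect} if it lies in the thick subcategory of the derived category generated by the representable modules, or equivalently if it is compact. We write $\per$ for the dg category of perfect modules.

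\begin{definition}
A \emph{kernel} from $\C$ to $\C'$ is a dg functor $h$ from $\C^{\op}\otimes\C'$ to complexes, regarded as an object of the derived category. For $M\in\C$ and $N\in\C'$, the \emph{elementary kernel} $[M,N]$ is given by
\[
[M,N](X,Y):=\C(X,M)\otimes\C'(N,Y).
\]
Thus a kernel is perfect if and only if it lies in the thick subcategory generated by the elementary kernels. Given a kernel $h'$ from $\C'$ to $\C''$, set
\[
(h*h')(X,Z):=h'(-,Z)\Lten_{\C'}h(X,-).
\]
We say that $\C$ is \emph{smooth} if the diagonal kernel $\C(-,-)$ is perfect.
\end{definition}

\begin{definition}
For a dg algebra $B$, a $\C\otimes B$-module $M$ is \emph{pointwise perfect} if $M(X)$ is a perfect $B$-module for all $X\in\C$.
\end{definition}

It suffices to check this condition on a generator. The following is well known; compare \cite{Lun,TV}.

\begin{lemma}\label{smoothlemma}
If $\C$ is smooth, then it has a strong generator, and every pointwise perfect $\C\otimes B$-module is perfect.
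\end{lemma}
\begin{proof}
Only finitely many elementary kernels are needed to build the diagonal, so it lies in $\langle[G,G]\rangle_d$ for some $G$ and $d$. Tensoring over $\C$ with a $\C\otimes B$-module $M$ gives
\[
M\in\langle\,\C(-,G)\otimes M(G)\,\rangle_d,
\]
which proves the second statement. For the first, take $B=k$ and $M=\C(-,Y)$. Then $M$ is a compact object built in $d$ steps from a direct sum of shifts of the compact object $\C(-,G)$. By \cite[Proposition 2.2.4]{BVdB}, finite sums suffice, so $Y\in\langle G\rangle_d$.
\end{proof}

\subsection{Families over associative dg algebras}

\begin{definition}[\cite{TV}]
A dg algebra $E$ is \emph{homotopically finitely presented} if $\map(E,-)$ preserves filtered colimits of dg algebras. A dg category $\C$ is \emph{of finite type} if it has a generator $G$ with $\C(G,G)$ homotopically finitely presented.
\end{definition}

We use two facts from \cite[\S 2]{TV}. Every dg category of finite type is smooth, and for a filtered system $\{B_i\}$ of dg algebras with colimit $B$, the functor
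\begin{equation}\label{percolim}
\varinjlim_i\per(B_i)\to\per(B)
\end{equation}
is a quasi-equivalence.

\begin{definition}
Let $\M_{\C}(B)$ be the $\infty$-groupoid of pointwise perfect $\C\otimes B$-modules, made functorial in $B$ by derived extension of scalars.
\end{definition}

On connective commutative dg algebras this is the moduli functor of \cite{TV}, and on connective associative ones it is the non-commutative prestack of Morita morphisms out of $\C^{\op}$ from \cite{Pri}. We need its values on all associative dg algebras, because of the next lemma, which is essentially contained in \cite[\S 2]{TV}.

\begin{lemma}\label{modulilemma}
If $G$ is a generator of $\C$, then $E=\C(G,G)$ is homotopically finitely presented if and only if $\M_{\C}$ preserves filtered colimits. In particular, this condition is independent of $G$.
\end{lemma}
\begin{proof}
Evaluation at $G$ maps $\M_{\C}(B)$ to the $\infty$-groupoid of perfect $B$-modules, with homotopy fibre $\map(E^{\op},\REnd_B(V))$ over $V$. By \eqref{percolim}, the base preserves filtered colimits, and for $V\in\per(B_i)$ we have
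\[
\varinjlim_{j\ge i}\REnd_{B_j}(V\Lten_{B_i}B_j)\simeq\REnd_B(V\Lten_{B_i}B).
\]
If $E$ is homotopically finitely presented, comparison of fibres therefore shows that $\M_{\C}$ preserves filtered colimits. The converse follows by looking at the fibres over the free module of rank $1$.
\end{proof}

\begin{definition}\label{finitarydef}
Say that $X\in\C$ is \emph{finitary} if the following holds for every filtered system $\{B_i\}$ of dg algebras with colimit $B$. Whenever $M$ is a perfect $\C\otimes B_i$-module for which $M\Lten_{B_i}B$ is pointwise perfect, there exists $j\ge i$ such that $M(X)\Lten_{B_i}B_j$ is a perfect $B_j$-module.
\end{definition}

The finitary objects form a thick subcategory of $H^0\C$.

\begin{proposition}\label{criterion}
A smooth dg category is of finite type if and only if all of its objects are finitary.
\end{proposition}
\begin{proof}
By Lemma \ref{smoothlemma}, a smooth dg category $\C$ has a generator $G$, and $\M_{\C}(B)$ is a union of path components of the $\infty$-groupoid of perfect $\C\otimes B$-modules. The latter preserves filtered colimits in $B$, by \eqref{percolim} for the system $\{\C(G,G)\otimes B_i\}$. Hence
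\[
\varinjlim_i\M_{\C}(B_i)\to\M_{\C}(B)
\]
is an inclusion of path components. Every point of the target descends to a perfect module $M$ over some $\C\otimes B_i$, and any two descents become isomorphic at a later stage. The map is thus an equivalence if and only if every such $M$ eventually becomes pointwise perfect. This says that $G$ is finitary, and we conclude by Lemma \ref{modulilemma}.
\end{proof}

\begin{lemma}\label{transfer}
Let $u\colon\C'\to\C$ be a dg functor with $\C'$ of finite type. If the $\C'$-module $\C(u(-),Y)$ is perfect for every $Y\in\C$, then every object $u(X')$ is finitary.
\end{lemma}
\begin{proof}
Restriction along $u$ commutes with extension of scalars and preserves pointwise perfect modules. By hypothesis it sends the modules $\C(-,Y)\otimes B_i$ to perfect $\C'\otimes B_i$-modules, so it also preserves perfect modules. The claim follows because $X'$ is finitary in $\C'$.
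\end{proof}

\subsection{Gluing and quotients}

Versions of the next two lemmas appear in \cite{Efi}. They have short proofs in our terms.

\begin{lemma}\label{gluing}
Let $\C$ be smooth, and generated by full dg subcategories $\C_1,\C_2$ with $\C(X_2,X_1)$ acyclic for all $X_1\in\C_1$ and $X_2\in\C_2$. If $\C_1$ and $\C_2$ are of finite type, then so is $\C$.
\end{lemma}
\begin{proof}
Let $\phi$ be the kernel from $\C_1$ to $\C_2$ given by $\phi(X_1,X_2)=\C(X_1,X_2)$. By \cite[Theorem 3.24]{LS}, smoothness of $\C$ is equivalent to $\C_1,\C_2$ being smooth and $\phi$ being perfect. In particular, $\phi$ is perfect.

Take $M$ as in Definition \ref{finitarydef}. The restriction of $\C(-,Y)$ to $\C_2$ is representable for $Y\in\C_2$ and acyclic for $Y\in\C_1$, so is perfect for all $Y$. By Lemma \ref{transfer}, after increasing $i$ we may assume that $M_2:=M|_{\C_2}$ is pointwise perfect, and hence also perfect. Consider the exact triangle
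\[
M_2\Lten_{\C_2}\C\to M\to M'\to
\]
of perfect $\C\otimes B_i$-modules. We claim that both outer terms have perfect restrictions to $\C_1\otimes B_i$.

The first restricts to $X_1\mapsto M_2\Lten_{\C_2}\phi(X_1,-)$. Replacing $\phi$ with an elementary kernel $[P,Q]$ in this expression gives the perfect module $\C_1(-,P)\otimes M_2(Q)$, so the claim follows from perfectness of $\phi$.

The module $M'$ is acyclic on $\C_2$, as is every module induced from $\C_1$. The map $(M'|_{\C_1})\Lten_{\C_1}\C\to M'$ is therefore a quasi-isomorphism, since it is so on both $\C_1$ and $\C_2$. Induction is fully faithful and preserves direct sums, so it reflects compactness. Thus $M'|_{\C_1}$ is perfect.

It follows that $M|_{\C_1}$ is perfect. As $\C_1$ is of finite type, it becomes pointwise perfect at a later stage, and then so does $M$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{lemma}\label{quotient}
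Let $\C$ be of finite type, and let $u\colon\C\to\C'$ be a dg functor identifying $H^0\C'$ with the idempotent completion of the Verdier quotient of $H^0\C$ by the thick subcategory generated by one object $K$. Then $\C'$ is of finite type.
\end{lemma}
\begin{proof}
The image of a generator is a generator. By the description of modules over a dg quotient in \cite{Dri}, restriction identifies $\M_{\C'}(B)$ with the union of those components of $\M_{\C}(B)$ on which $M(K)$ is acyclic. By \eqref{percolim}, a perfect $B_i$-module which becomes acyclic over $\varinjlim_jB_j$ does so over some $B_j$. Hence $\M_{\C'}$ preserves filtered colimits, and Lemma \ref{modulilemma} applies.
\end{proof}

\subsection{Comparisons with other finiteness results}

\subsubsection{From dualising complexes to smoothness}

For a separated scheme of finite type over $k$, Lunts \cite{Lun} deduced smoothness from Grothendieck duality, together with the fact that external products generate the derived category of a product. In \cite[\S 2]{ELS}, this becomes a criterion for an algebra with a dualising complex, which is verified for module-finite algebras. Our Lemmas \ref{kunneth} and \ref{basecase} follow their method, with a general bimodule in place of the diagonal.

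Dualising complexes over an algebra $A$, as in \cite{YZ}, are defined when $A$ is noetherian on both sides. In our argument the only duality is over a central polynomial subalgebra of a trace ring, and Lemma \ref{changeofrings} transports the resulting finiteness back to $A$. Existence of a generator is a hypothesis in the criterion of \cite{ELS}, but for us it comes out of the proof of smoothness.

\subsubsection{From resolutions to finite type}

In characteristic $0$, \cite{Efi} presents the derived category of a scheme as the quotient of a smooth and proper dg category by one object, using Hironaka's theorem and the categorical resolutions of \cite{KL}. That conclusion is stronger than finite type, and we do not claim it here.

The matrix algebras of \S\ref{conductorsn} are modelled on Auslander's \cite{Aus} and on their use in \cite{KL,Efi}. We use them to remove zero-divisors among ideals and to pass to trace rings. Singularities of the centre of a trace ring are then handled by Lemma \ref{transfer}, without being resolved.

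\section{Kernels attached to bimodules}\label{smoothsn}

\subsection{PI algebras and trace rings}

\begin{definition}
Let $\PP$ be the class of affine right noetherian algebras which satisfy a polynomial identity.
\end{definition}

This class is closed under quotients and contains the module-finite algebras. The latter are closed under quotients, opposites and tensor products. By Noether normalisation, a non-zero module-finite algebra is a finitely generated module over a central polynomial subalgebra.

\begin{example}
Let $\sigma$ be an endomorphism of an affine commutative algebra $R$. For $n\ge2$, let $A=\bigoplus_{i<n}t^iR$, with $rt=t\sigma(r)$ and $t^n=0$. The homomorphism $R\to A$ is finite and $A$ is commutative modulo a nilpotent ideal, so $A\in\PP$.

If $k$ has characteristic $0$, with $R=k[x]$ and $\sigma(x)=x+1$, then the centre of $A$ is $k$. If instead $\sigma(x)=0$, then every subspace of $t^{n-1}R$ is a left ideal, so $A$ is not left noetherian.
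\end{example}

The following is the main input we need from the structure theory of PI algebras.

\begin{lemma}\label{tracering}
If $A\in\PP$ is prime, then there is a finite inclusion $A\subset T$ with $T$ module-finite, and a non-zero ideal $I$ of $T$ contained in $A$.
\end{lemma}
\begin{proof}
Let $T$ be the trace ring of $A$, a subring of the simple artinian ring of fractions of $A$. For a prime affine PI algebra, the trace ring is module-finite and has a non-zero ideal $I$ in common with $A$ \cite[\S 13.9]{MR}. Every non-zero ideal of a prime PI ring contains a non-zero central element $c$, and such an element is invertible in the ring of fractions \cite[\S 13.6]{MR}. For $c\in I$, the right $A$-module $T$ is therefore isomorphic to $cT\subset A$, so is finitely generated.
\end{proof}

\subsection{Generators for module-finite algebras}

The next lemma is the usual argument with annihilators of $\Ext$ groups, as in \cite{IT}.

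\begin{lemma}\label{generation}
Let $\Lambda$ be right noetherian, with a central element $c$ such that $\Lambda[c^{-1}]$ has finite right global dimension. Then $\Db(\Lambda)$ is generated as a thick subcategory by $\Lambda$ and the finitely generated $\Lambda/c\Lambda$-modules.
\end{lemma}
\begin{proof}
Let $X$ be a finitely generated module, and take $n$ larger than the global dimension of $\Lambda[c^{-1}]$. Truncating a resolution of $X$ gives an exact triangle
\[
P\to X\xrightarrow{\ \eta\ }\Omega[n]\to
\]
with $P$ perfect and $\Omega$ a finitely generated module. The functor $\Ext^n_{\Lambda}(X,-)$ commutes with central localisation, so $c^r\eta=0$ for some $r$. Thus $c^r\colon X\to X$ factors through $P$, and modulo perfect complexes $X$ is a direct summand of the cone of $c^r$. The cohomology modules of this cone are killed by $c^r$, so they have finite filtrations by $\Lambda/c\Lambda$-modules.
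\end{proof}

If $A$ is prime and module-finite, its centre $Z$ is an affine domain, over whose fraction field $A$ becomes central simple. Since $k$ is perfect, there is a non-zero element $c_A\in Z$ such that $Z[c_A^{-1}]$ is smooth over $k$ and $A[c_A^{-1}]$ is an Azumaya algebra over it. We fix such an element for each such $A$. Recall that an Azumaya algebra over a smooth affine commutative algebra has finite global dimension.

\begin{lemma}\label{kunneth}
For module-finite algebras $A$ and $B$, the category $\Db(A\otimes B)$ is generated as a thick subcategory by the modules $M\otimes N$, with $M$ and $N$ finitely generated over $A$ and $B$ respectively.
\end{lemma}
\begin{proof}
By noetherian induction on ideals, we may assume that the thick subcategory in question contains every finitely generated module killed by a non-zero ideal of $A$ or of $B$. We may also assume that $A,B\ne0$.

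If $A$ has non-zero ideals $I,J$ with $IJ=0$, then any module $X$ is an extension of $X/XI$ by $XI$. These are killed by $I$ and $J$ respectively, so we are done. The same applies to $B$, leaving the case where both algebras are prime.

In that case set $c=c_A\otimes c_B$. Then $(A\otimes B)[c^{-1}]$ is Azumaya over a tensor product of smooth commutative algebras, so Lemma \ref{generation} applies. The free module $A\otimes B$ is one of our generators, and a module killed by $c$ is an extension of a module killed by $c_A$ by one killed by $c_B$.
\end{proof}

\subsection{Perfectness of kernels}

\subsubsection{Definitions}

\begin{definition}
Let $A,B$ be right noetherian algebras and $K$ a finite $A$--$B$-bimodule. Choose a projective resolution $P_K\to K$ over $A^{\op}\otimes B$, and define a kernel $h_K$ from $\D(A)$ to $\D(B)$ by
\[
h_K(X,Y):=\Hom_B(X\otimes_AP_K,Y)=\Hom_A(X,\Hom_B(P_K,Y)).
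\]
\end{definition}

The terms of $P_K$ need not be finitely generated. Nevertheless, $X\otimes_AP_K$ is a bounded above complex of projective $B$-modules, and it has finitely generated cohomology modules because it is quasi-isomorphic to $X\otimes_AK$.

Up to isomorphism, $h_K$ is independent of the resolution, and short exact sequences of finite bimodules give exact triangles of kernels. For $A=B=K$, we recover the diagonal kernel of $\D(A)$.

\begin{lemma}\label{composition}
Let $A,B,C$ be right noetherian, $K$ a finite $A$--$B$-bimodule and $L$ a finite $B$--$C$-bimodule. If $\Tor^B_i(K,L)=0$ for all $i>0$, then $h_K*h_L\simeq h_{K\otimes_BL}$.
\end{lemma}
\begin{proof}
Let $V$ be a bounded above complex of projective $B$-modules with finitely generated cohomology modules, and $W$ a complex of $B$-modules whose cohomology is bounded below. We claim that the composition map
\begin{equation}\label{coend}
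\Hom_B(-,W)\Lten_{\D(B)}\Hom_B(V,-)\to\Hom_B(V,W)
\end{equation}
is a quasi-isomorphism.

Both sides are invariant under quasi-isomorphisms in $W$ and homotopy equivalences in $V$. We may thus assume that $W$ is bounded below and that the terms of $V$ are finitely generated. Write $W$ as the filtered union of its bounded subcomplexes $W_\alpha$ of finitely generated modules. The functors $\Hom_B(V,-)$ and $\Hom_B(Y,-)$, for $Y\in\D(B)$, commute with this union, because in each degree they involve only finitely many terms of $V$ or $Y$. It therefore suffices to treat $W_\alpha$. This is quasi-isomorphic to an object of $\D(B)$, for which \eqref{coend} is a quasi-isomorphism by the Yoneda lemma.

Now take $V=X\otimes_AP_K$ and $W=\Hom_C(P_L,Z)$, for $X\in\D(A)$ and $Z\in\D(C)$. Then \eqref{coend} becomes a quasi-isomorphism
\[
(h_K*h_L)(X,Z)\to\Hom_C(X\otimes_AP_K\otimes_BP_L,Z),
\]
natural in $X$ and $Z$. Finally, $P_K\otimes_BP_L$ is a projective bimodule resolution of $K\otimes_BL$.
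\end{proof}

Note that the proof places no finiteness condition on the cohomology modules of $W$. This is what allows us to ignore the left module structure of $L$.

\begin{lemma}\label{changeofrings}
Let $A\to A'$ and $B\to B'$ be finite homomorphisms of right noetherian algebras. Let $K'$ be a finite $A'$--$B'$-bimodule, and $K$ the underlying $A$--$B$-bimodule. If $h_{K'}$ is perfect, then so is $h_K$.
\end{lemma}
\begin{proof}
Let $a$ be the kernel of the $A$--$A'$-bimodule $A'$, and $b$ that of the $B'$--$B$-bimodule $B'$. Lemma \ref{composition} gives $h_K\simeq a*h_{K'}*b$. For $M\in\D(A')$ and $N\in\D(B')$, we have
\[
(a*[M,N]*b)(X,Y)\simeq a(X,M)\otimes b(N,Y)\simeq\RHom_A(X,M)\otimes\RHom_B(N,Y).
\]
Since the homomorphisms are finite, $M$ and $N$ restrict to objects of $\Db(A)$ and $\Db(B)$. The exact functor $a*(-)*b$ thus preserves elementary kernels, and hence perfect ones.
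\end{proof}

\subsubsection{Bimodules over module-finite algebras}

In the next lemma there need be no relation between the actions of the two centres.

\begin{lemma}\label{basecase}
If $A$ and $B$ are module-finite, then $h_K$ is perfect for every finite $A$--$B$-bimodule $K$.
\end{lemma}
\begin{proof}
We may assume that $B\neq0$. Choose a central polynomial subalgebra $S\subset B$ over which $B$ is finite, and a bounded injective resolution $J$ of the $S$-module $S$. The functor $(-)^*:=\Hom_S(-,J)$ exchanges complexes of left and right $B$-modules. The biduality map is $B$-linear, and is a quasi-isomorphism on complexes with bounded finitely generated cohomology, since these are perfect over $S$. We thus have an equivalence $\Db(B^{\op})^{\op}\simeq\Db(B)$.

Let $\delta$ be the kernel from $\D(B)$ to $\D(B^{\op})^{\op}$ given by $\delta(Y,W)=\Hom_B(Y,W^*)$. It represents a quasi-equivalence, so $(-)*\delta$ is an equivalence on derived categories of kernels. It is therefore enough to show that $h_K*\delta$ is perfect.

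Set $\Lambda=A\otimes B^{\op}$. For a complex $F$ of $\Lambda$-modules, define a kernel from $\D(A)$ to $\D(B^{\op})^{\op}$ by
\[
\Theta(F)(X,W):=\Hom_\Lambda(X\otimes W,F).
\]
As $X\otimes W$ is a bounded above complex of projective modules, $\Theta$ is an exact functor on the derived category of $\Lambda$. By \eqref{coend} and adjunction, there are natural quasi-isomorphisms
\begin{align*}
(h_K*\delta)(X,W)&\simeq\Hom_B(X\otimes_AP_K,W^*)\\
&\simeq\Hom_S(X\otimes_AK\otimes_BW,J)\\
&\cong\Theta(K^*)(X,W).
\end{align*}
The cohomology of $K^*$ is bounded and finitely generated over $S$, so $K^*\in\Db(\Lambda)$. By Lemma \ref{kunneth}, it lies in the thick subcategory generated by the modules $M\otimes N$, with $M$ and $N$ finitely generated. For these we have
\[
\Theta(M\otimes N)(X,W)\cong\Hom_A(X,M)\otimes\Hom_{B^{\op}}(W,N),
\]
because $X$ and $W$ are bounded above with finitely generated projective terms. This is an elementary kernel, so $\Theta(K^*)$ is perfect.
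\end{proof}

\subsubsection{Bimodules over PI algebras}

\begin{proposition}\label{kernelprop}
For $A,B\in\PP$, the kernel $h_K$ is perfect for every finite $A$--$B$-bimodule $K$.
\end{proposition}
\begin{proof}
Call $K$ good if $h_K$ is perfect. If two terms of a short exact sequence of finite bimodules are good, then so is the third. By noetherian induction on ideals and Lemma \ref{changeofrings}, we may assume that every finite bimodule killed by a non-zero ideal of $A$ or of $B$ is good. We may also assume that $A,B\neq0$.

If $A$ has non-zero ideals $I,J$ with $IJ=0$, then $JK$ and $K/JK$ are good, so $K$ is good. A similar argument applies to $B$. We are left with the case where $A$ and $B$ are prime, and we take $I\subset A\subset T_A$ and $J\subset B\subset T_B$ as in Lemma \ref{tracering}.

Since $I$ is finitely generated as a right $A$-module, $K_1:=I\otimes_AK$ is a finite bimodule. The cokernel of the multiplication map $K_1\to K$ is killed by $I$. So is its kernel, because for $y\in I$ we have
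\[
y\sum_rx_r\otimes m_r=y\otimes\sum_rx_rm_r.
\]
Thus $K$ is good if $K_1$ is good.

Likewise, $K_2:=K_1\otimes_BJ$ is finite, and the kernel and cokernel of $K_2\to K_1$ are killed by $J$ on the right. It therefore suffices to show that $K_2$ is good. But $K_2=I\otimes_AK\otimes_BJ$ is the restriction of a finite $T_A$--$T_B$-bimodule, so this follows from Lemmas \ref{basecase} and \ref{changeofrings}.
\end{proof}

Taking $A=B=K$ and applying Lemma \ref{smoothlemma} gives:

\begin{corollary}\label{smoothcor}
For every $A\in\PP$, the dg category $\D(A)$ is smooth, and $\Db(A)$ has a strong generator.
\end{corollary}

\section{Conductors and finite presentation}\label{ftsn}

\subsection{Gluing along a conductor}\label{conductorsn}

\begin{definition}\label{conductordef}
Let $\varphi\colon A\to T$ be a finite homomorphism between algebras in $\PP$. A \emph{conductor} for $\varphi$ is an ideal $I\subset A$ with a right action $(x,t)\mapsto x\cdot t$ of $T$, commuting with the left action of $A$, such that
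\[
x\cdot\varphi(a)=xa,\qquad\varphi(x\cdot t)=\varphi(x)t
\]
for all $x\in I$, $a\in A$ and $t\in T$.
\end{definition}

\begin{example}\label{conductorex}
If $I,J$ are ideals of $A$ with $IJ=0$, then $I$ is a conductor for $A\to A/J$. If $A$ is prime, then the ideal $I$ of Lemma \ref{tracering} is a conductor for $A\subset T$.
\end{example}

\begin{definition}
Given a conductor $I$ for $\varphi\colon A\to T$, set
\[
\Gamma:=\begin{pmatrix}A&I\\T&T\end{pmatrix},\qquad
\begin{pmatrix}a&x\\s&t\end{pmatrix}\begin{pmatrix}a'&x'\\s'&t'\end{pmatrix}:=
\begin{pmatrix}aa'+x\cdot s'&ax'+x\cdot t'\\s\varphi(a')+ts'&s\varphi(x')+tt'\end{pmatrix}.
\]
Write $e$ and $f$ for the diagonal idempotents, so $e\Gamma e=A$ and $f\Gamma f=T$.
\end{definition}

The identities in Definition \ref{conductordef} make this product associative.

\begin{lemma}\label{gammalemma}
The algebra $\Gamma$ lies in $\PP$.
\end{lemma}
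\begin{proof}
The homomorphism $A\to\Gamma$ sending $a$ to $\mathrm{diag}(a,\varphi(a))$ is finite, so $\Gamma$ is affine and right noetherian. There is also a homomorphism
\[
\Gamma\to\mathrm{Mat}_2(T)\times A/I,
\]
given on the first factor by applying $\varphi$ to the top row, and on the second by reducing the top left entry. The target is PI, since matrix algebras over PI algebras are so \cite[\S 13.4]{MR}. An element of the kernel has zero bottom row and top entries in $I\cap\ker\varphi$. As $I\ker\varphi=0$ by the first identity in Definition \ref{conductordef}, the kernel has square zero. Hence $\Gamma$ is PI.
\end{proof}

\begin{proposition}\label{conductorprop}
Let $I$ be a conductor for $\varphi\colon A\to T$. If $\D(A/I)$ and $\D(T)$ are of finite type, then so is $\D(A)$.
\end{proposition}
\begin{proof}
We first show that $\D(\Gamma)$ is of finite type. The left $T$-module $f\Gamma=T\oplus T$ is free. Thus $-\otimes_Tf\Gamma$ is exact, and it defines a fully faithful functor $\D(T)\to\D(\Gamma)$ with right adjoint $X\mapsto Xf$. Let $\C_2$ be its essential image, and $\C_1$ the subcategory of those $X$ with $Xf$ acyclic. There are no derived morphisms from $\C_2$ to $\C_1$. The cone of the counit $Xf\otimes_Tf\Gamma\to X$ lies in $\C_1$, so $\C_1$ and $\C_2$ generate $\D(\Gamma)$.

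To identify $\C_1$, observe that multiplication gives an isomorphism
\[
\Gamma f\Lten_Tf\Gamma\cong\begin{pmatrix}I&I\\T&T\end{pmatrix}=\Gamma f\Gamma,
\]
so this ideal is stratifying in the sense of \cite{CPS}. The quotient $\bar\Gamma:=\Gamma/\Gamma f\Gamma$ is $A/I$, and
\[
\bar\Gamma\Lten_\Gamma\Gamma f\Gamma\simeq\bar\Gamma f\Lten_Tf\Gamma=0.
\]
Hence $\bar\Gamma\Lten_\Gamma\bar\Gamma\simeq\bar\Gamma$, so restriction $\Db(A/I)\to\Db(\Gamma)$ is fully faithful. Its essential image is a triangulated subcategory of $H^0\C_1$ containing all finitely generated modules killed by $f$, so it is the whole of $H^0\C_1$.

We have shown that $\C_1\simeq\D(A/I)$ and $\C_2\simeq\D(T)$. By Lemma \ref{gammalemma} and Corollary \ref{smoothcor}, $\D(\Gamma)$ is smooth. Lemma \ref{gluing} now shows that it is of finite type.

The exact functor $X\mapsto Xe$ identifies the category of finitely generated $A$-modules with the Serre quotient of the finitely generated $\Gamma$-modules by the $\Gamma/\Gamma e\Gamma$-modules. By \cite[Theorem 3.2]{Miy}, $\Db(A)$ is then the Verdier quotient of $\Db(\Gamma)$ by the complexes whose cohomology is killed by $e$. These form the thick subcategory generated by the image of $\Db(\Gamma/\Gamma e\Gamma)$, which is generated by one object by Corollary \ref{smoothcor}. The result follows from Lemma \ref{quotient}.
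\end{proof}

\subsection{Central hypersurfaces}

Conductors reduce our problem to prime module-finite algebras. For these we check the condition of Proposition \ref{criterion} directly.

\begin{lemma}\label{primelemma}
Let $A$ be prime and module-finite, and set $c=c_A$. If $\D(A/cA)$ is of finite type, then so is $\D(A)$.
\end{lemma}
\begin{proof}
By Corollary \ref{smoothcor}, Proposition \ref{criterion} and Lemma \ref{generation}, it suffices to show that $A$ and the finitely generated $A/cA$-modules are finitary objects of $\D(A)$.

Choose a central polynomial subalgebra $S\subset A$ over which $A$ is finite. The cobar construction on an exterior coalgebra resolves $S$ by a dg algebra built from finitely many cells, so $\per(S)$ is of finite type. Apply Lemma \ref{transfer} to
\[
u=-\otimes_SA\colon\per(S)\to\D(A).
\]
The module $\D(A)(u(-),Y)$ corresponds to $Y$ regarded as a complex of $S$-modules. This has bounded finitely generated cohomology, so is perfect. Hence $u(S)=A$ is finitary.

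Next apply Lemma \ref{transfer} to the restriction functor $u\colon\D(A/cA)\to\D(A)$. Here
\[
\D(A)(u(-),Y)\simeq\RHom_{A/cA}\bigl(-,\RHom_A(A/cA,Y)\bigr).
\]
Since $A$ is prime, $c$ is not a zero-divisor, so as a complex of $S$-modules $\RHom_A(A/cA,Y)$ is the cocone of $c\colon Y\to Y$. Its cohomology is therefore bounded and finitely generated over $S$, and hence over $A/cA$. The module above is thus representable, and every finitely generated $A/cA$-module is finitary.
\end{proof}

\subsection{Finite type for PI algebras}

\begin{theorem}\label{mainthm}
Let $A$ be a finitely generated right noetherian PI algebra over a perfect field. Then the dg enhancement $\D(A)$ of the bounded derived category of finitely generated right $A$-modules is of finite type. In particular, it is smooth and has a strong generator.
\end{theorem}
\begin{proof}
We use noetherian induction twice, first among module-finite algebras and then among all algebras in $\PP$. Both classes are closed under quotients. In each case we may thus assume that $A\neq0$, and that $\D(A/I)$ is of finite type for every non-zero ideal $I$.

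If $A$ is not prime, choose non-zero ideals $I,J$ with $IJ=0$, and apply Proposition \ref{conductorprop} to the conductor $I$ for $A\to A/J$.

If $A$ is prime and module-finite, apply Lemma \ref{primelemma}. This completes the first induction.

Finally, if $A$ is any prime algebra in $\PP$, take $I\subset A\subset T$ as in Lemma \ref{tracering}. Then $\D(T)$ is of finite type by the first induction, and $\D(A/I)$ by the inductive hypothesis. Proposition \ref{conductorprop} completes the proof.
\end{proof}

\begin{corollary}\label{finalcor}
Let $A$ be as in Theorem \ref{mainthm}.
\begin{enumerate}
\item The idempotent completion of the dg singularity category $\D(A)/\per(A)$ is of finite type.
\item The derived moduli stack of pointwise perfect $\D(A)$-modules is locally geometric and locally of finite presentation over $k$.
\item If $A$ has finite right global dimension, then $A$ is homotopically finitely presented as a dg algebra. In particular, it has a finite resolution by finitely generated projective $A$--$A$-bimodules.
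\end{enumerate}
\end{corollary}
\begin{proof}
The first statement is Lemma \ref{quotient} with $K=A$. The second holds for every dg category of finite type, by \cite[Theorem 3.6]{TV}. In the third, $A$ is a generator of $\D(A)$, so Lemma \ref{modulilemma} applies to it. The bimodule resolution exists because $\D(A)\simeq\per(A)$ is smooth.
\end{proof}

\begin{remark}
Perfectness of $k$ cannot be dropped, since for a finite inseparable field extension $L$ of $k$, the category $\D(L)=\per(L)$ is not smooth. Nor can finite generation, since $k(x)$ is not finitely presented, so $\per(k(x))$ is not of finite type.

The polynomial identity is used essentially in Lemma \ref{tracering}. Our arguments do not decide the question of \cite{ELS} for affine noetherian algebras which satisfy no such identity.
\end{remark}

\begin{thebibliography}{BVdB}

\bibitem[Aus]{Aus}
M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

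\bibitem[BVdB]{BVdB}
A.~Bondal and M.~Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, \emph{Mosc. Math. J.} \textbf{3} (2003), 1--36.

\bibitem[CPS]{CPS}
E.~Cline, B.~Parshall and L.~Scott, Stratifying endomorphism algebras, \emph{Mem. Amer. Math. Soc.} \textbf{124} (1996), no.~591.

\bibitem[Dri]{Dri}
V.~Drinfeld, DG quotients of DG categories, \emph{J. Algebra} \textbf{272} (2004), 643--691.

\bibitem[Efi]{Efi}
A.~I.~Efimov, Homotopy finiteness of some DG categories from algebraic geometry, \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 2879--2942.

\bibitem[ELS]{ELS}
A.~Elagin, V.~A.~Lunts and O.~M.~Schn\"urer, Smoothness of derived categories of algebras, \emph{Mosc. Math. J.} \textbf{20} (2020), 277--309. arXiv:1810.07626.

\bibitem[IT]{IT}
S.~B.~Iyengar and R.~Takahashi, Annihilation of cohomology and strong generation of module categories, \emph{Int. Math. Res. Not.} (2016), 499--535.

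\bibitem[KL]{KL}
A.~Kuznetsov and V.~A.~Lunts, Categorical resolutions of irrational singularities, \emph{Int. Math. Res. Not.} (2015), 4536--4625.

\bibitem[Lun]{Lun}
V.~A.~Lunts, Categorical resolution of singularities, \emph{J. Algebra} \textbf{323} (2010), 2977--3003.

\bibitem[LS]{LS}
V.~A.~Lunts and O.~M.~Schn\"urer, Smoothness of equivariant derived categories, \emph{Proc. Lond. Math. Soc.} \textbf{108} (2014), 1226--1276.

\bibitem[MR]{MR}
J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, revised edition, Graduate Studies in Mathematics \textbf{30}, Amer. Math. Soc., 2001.

\bibitem[Miy]{Miy}
J.~Miyachi, Localization of triangulated categories and derived categories, \emph{J. Algebra} \textbf{141} (1991), 463--483.

\bibitem[Pri]{Pri}
J.~P.~Pridham, Non-commutative derived moduli prestacks, arXiv preprint, 2020.

\bibitem[Rou]{Rou}
R.~Rouquier, Dimensions of triangulated categories, \emph{J. K-Theory} \textbf{1} (2008), 193--256.

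\bibitem[TV]{TV}
B.~To\"en and M.~Vaqui\'e, Moduli of objects in dg-categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 387--444.

\bibitem[YZ]{YZ}
A.~Yekutieli and J.~J.~Zhang, Rings with Auslander dualizing complexes, \emph{J. Algebra} \textbf{213} (1999), 1--51. arXiv:math/9804005.

\end{thebibliography}

\end{document}
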